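\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{The sharp delay bound for instability of undamped\\ second-order delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $x''(t)+p(t)x(t-\tau(t))=0$ with bounded measurable $p\ge0$ and $\tau\ge 0$, without monotonicity assumptions. Let $\Delta=\operatorname{ess\,sup}\tau\cdot\sqrt{\operatorname{ess\,sup}p}$. If $\Delta\le\pi$, the Wronskian never falls below its initial value, and the equation is not asymptotically stable. Any larger bound on $\Delta$ admits exponentially stable equations. If $\Delta<\pi$, all solutions are bounded if and only if $\int^\infty p\tau<\infty$ and all solutions of $x''+p(t)x=0$ are bounded. This criterion fails at $\Delta=\pi$. For $\Delta\le\pi$ we also split the solution space into a plane of solutions with long semicycles and an exponentially decaying complement, and we give conditions under which almost all solutions of a nonlinear equation are unbounded.
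\end{abstract}

\section{Introduction}

This paper is concerned with the undamped delay equation
\begin{equation}\label{eq}
x''(t)+p(t)x(t-\tau(t))=0,\qquad t\ge0,
\end{equation}
where $p$ and $\tau$ are measurable, nonnegative and essentially bounded. Write
\[
p_m=\operatorname{ess\,sup}p,\qquad \tau_m=\operatorname{ess\,sup}\tau,\qquad \Delta=\tau_m\sqrt{p_m}.
\]
A solution is continuous on $[-\tau_m,\infty)$, has a locally absolutely continuous derivative on $[0,\infty)$, and satisfies \eqref{eq} almost everywhere. It is \emph{oscillatory} if its set of zeros is unbounded. A \emph{semicycle} is an interval between two consecutive zeros.

Without delay the Wronskian is constant, so the solutions cannot all tend to zero. A small delay acts as negative damping, since $x(t-\tau)\approx x(t)-\tau x'(t)$. For constant positive $p$ and $\tau$ there are always unbounded solutions, and the question of what remains of this for variable parameters goes back to Myshkis \cite{M51,M72}. It has three parts. How large must the delay be before it can stabilize the equation? When are all solutions bounded? What do the semicycles of a solution say about its growth?

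The known answers rest on \emph{slow oscillation}, which means roughly that the delayed argument never reaches back across a whole semicycle. Myshkis \cite{M51} showed that rapidly oscillating solutions tend to zero if $\Delta<2\sqrt2$. Slow oscillation is guaranteed for the fundamental system up to $\Delta=\pi/2+\sqrt2$; see \cite{M51,El} and the account in \cite{BDS}. Azbelev \cite{Az} studied the two-dimensional space of solutions with zero initial function. When these solutions oscillate slowly, for instance when $t-\tau(t)$ is nondecreasing, their Wronskian is nondecreasing. This is the basis of the unboundedness theorems in \cite{Dom,Pa,BDK}. In that setting Domoshnitsky \cite{Dom} proved that, for a positive, bounded, nondecreasing coefficient, all solutions are bounded exactly when $\int^\infty\tau<\infty$. In the opposite direction, Domoshnitsky, Malev and Shavit \cite{DMS} recently obtained exponential stability with periodic delays, in examples that have a damping term or terms of both signs.

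Braverman, Domoshnitsky and Stavroulakis \cite{BDS} dispensed with slow oscillation by estimating separately the ascent from a zero to an extremum and the descent to the next zero. For $|p|\le1$ they proved that an oscillatory solution tends to zero if all its semicycles are uniformly shorter than a threshold, which equals $2\sqrt2$ when $\tau_m\ge2\sqrt2$. They asked for results that use the sign of $p$, and for a way to pass from the initial data to the semicycles and then to the asymptotics.

We find the exact range of $\Delta$ in which the negative damping picture holds for every coefficient $p\ge0$ and every delay. Our results are the following.
\begin{enumerate}
\item If $\Delta\le\pi$, the Wronskian satisfies a two-sided Liouville inequality (Theorem~\ref{thm:W}), and \eqref{eq} is not asymptotically stable (Theorem~\ref{thm:unstable}). Any larger bound on $\Delta$ admits an exponentially stable equation with $p\equiv1$ (Example~\ref{ex:stable}).
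\item If $\Delta<\pi$, all solutions are bounded if and only if $\int_0^\infty p\tau<\infty$ and all solutions of $x''+p(t)x=0$ are bounded (Theorem~\ref{thm:crit}). This is false for $\Delta=\pi$ (Example~\ref{ex:pi}).
\item If $\Delta\le\pi$, every solution is the sum of a solution from a fixed two-dimensional space and an exponentially decaying one. A solution with infinitely many semicycles shorter than $2.96/\sqrt{p_m}$ decays exponentially (Theorem~\ref{thm:split}).
\item For nonlinear equations with a nondecreasing restoring force and the corresponding bound on the delay, divergence of a simple integral makes almost all solutions unbounded (Theorem~\ref{thm:nonlin}).
\end{enumerate}

The difficulty is that the mechanism behind the earlier results breaks down before $\Delta$ reaches $\pi$. Slow oscillation can fail, and the Wronskian can decrease. We show that each decrease is paid for by an earlier, larger increase. The Wronskian can decrease only by means of a semicycle shorter than $\pi$, and shortening a semicycle requires a use of the delay that raises the Wronskian. Moreover, the Wronskian can decrease only during a small part of the time.

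Section 2 contains a comparison lemma and the notation. Section 3 proves the bounds on the Wronskian, and Section 4 those on the semicycles. Section 5 classifies the solutions. The examples showing sharpness are in Section 6.

\section{Ascent from a zero to a maximum}

The substitution $t\mapsto kt$ replaces $p(t),\tau(t)$ by $k^2p(kt),\tau(kt)/k$; see \cite{M51}. It preserves $\Delta$ and $\int_0^\infty p\tau$. Hence, when $\Delta\le\pi$, we may assume
\begin{equation}\label{norm}
0\le p(t)\le1,\qquad 0\le\tau(t)\le\pi,\qquad t\ge0 .
\end{equation}
We do so in Sections 2--5. Put $h(t)=t-\tau(t)$ and $a^\pm=\max\{\pm a,0\}$.

We prescribe initial functions on $[-\pi,0]$. The solutions form a separable Banach space $\mathcal X$ with norm $\|x\|=\max_{[-\pi,0]}|x|+|x'(0)|$. By Gronwall's inequality, $|x|+|x'|\le C(\omega)\|x\|$ on $[0,\omega]$, where $C(\omega)$ depends only on $\omega$. By Taylor's formula,
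\begin{equation}\label{der}
|x'(t)|\le3\max_{[t-\pi,t+1]}|x|,\qquad t\ge0 .
\end{equation}

The following lemma is a version, with an error term, of the ascent estimates in \cite{M51,BDS}.

\begin{lemma}\label{lem:asc}
Let $u'$ be absolutely continuous on $[a,m]$, with
\[
u(a)=0<u'(a),\qquad u'(m)=0,\qquad u(m)=M=\max_{[a,m]}u .
\]
Put $U(t)=\max_{[a,t]}u$, and suppose that $u''\ge-U-e$, where $e\ge0$ is integrable. Then
\begin{align}
M&\ge u'(a)-\int_a^me,\label{asc1}\\
M\cos(m-r)&\le U(r)+\int_r^m(t-r)e(t)\,dt\qquad\text{if } a\le r\le m\le r+\tfrac\pi2 .\label{asc2}
\end{align}
\end{lemma}

\begin{proof}
Up to the first zero of $u'$ we have $U=u$, so $\rho=(u^2+u'^2)^{1/2}$ satisfies $\rho'=u'(u''+u)/\rho\ge-e$. This gives \eqref{asc1}. For $t\in[r,m]$ put
\[
\Phi(t)=U(r)+\int_r^m(\min\{t,\zeta\}-r)\,(U+e)(\zeta)\,d\zeta .
\]
Since $u'(m)=0$, we have $u\le\Phi$. Since $\Phi$ is nondecreasing and $\Phi(r)=U(r)$, also $U\le\Phi$. Thus $\Phi''+\Phi\ge-e$ and $\Phi'(m)=0$. Multiplying by $\sin(t-r)$ and integrating gives
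\[
\Phi(m)\cos(m-r)\le U(r)+\int_r^m\sin(t-r)e(t)\,dt,
\]
and \eqref{asc2} follows.
\end{proof}

Set $p=\tau=0$ for $t<0$. Let $z,y$ be the solutions on $\mathbb R$ with $z(t)=1$ and $y(t)=t$ for $t\le0$, and let $E\subset\mathcal X$ be their span. Define
\[
W=zy'-yz',\qquad K(t,s)=z(s)y(t)-y(s)z(t).
\]
Then $K(t,s)=-K(s,t)$ and
\begin{equation}\label{Wp}
W'(t)=p(t)K(t,h(t)).
\end{equation}
For fixed $s$, the solution $u=K(\cdot,s)$ satisfies $u(s)=0$ and $u'(s)=W(s)$. The Wronskian of $u$ and $K(\cdot,a)$ equals $u(a)W$. Therefore
\begin{equation}\label{red}
K(r,a)=u(a)u(r)\int_a^r\frac{W}{u^2}\qquad\text{whenever } u>0\text{ on }[a,r].
\end{equation}

\section{Bounds on the Wronskian}

By \eqref{Wp}, $W'=g_+-g_-$, where $g_\pm(t)=p(t)K^\pm(t,h(t))$ are the \emph{gain} and the \emph{loss}. Put
\[
V(t)=\sup_{r\le t}W(r),\qquad L(t)=\max_{t-\pi\le s\le t}K^-(t,s),\qquad \ell=2.97,\qquad \delta=\pi-\ell<0.172 .
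\]
The functions $V$ and $L$ are continuous, and $V\ge1$. We shall prove by continuation that, whenever $0\le t-s\le\pi$,
\begin{enumerate}
\item[(H1)] $W(t)\ge\frac34V(t)$;
\item[(H2)] $K(t,s)\ge0$ if $t-s\le\ell$;
\item[(H3)] $L(t)\le0.27\,V(t)$;
\item[(H4)] $\partial_tK(t,s)\ge-7V(t)$.
\end{enumerate}
These hold for $t\le0$, where $K(t,s)=t-s$. \emph{Until Theorem~\ref{thm:W} we assume that they hold for all $t\le t^*$, and we consider only times not exceeding $t^*$.}

\begin{lemma}\label{lem:up}
If $0\le t-s\le\pi$, then $K(t,s)\le V(t)\psi(t-s)$, where $\psi(\sigma)=\sigma+\frac76\sigma^3$.
\end{lemma}

\begin{proof}
Let $u=K(\cdot,s)$, $r\in[s,t]$ and $h=h(r)$. Then
\[
(u'-W)'(r)=p(r)\,[K(s,h)-K(r,h)].
\]
If $h<s$, the bracket is at most $7V(r)(r-s)$ by (H4). If $h\ge s$, it equals $-K(h,s)-K(r,h)$. This is nonpositive for $r-s\le\ell$ by (H2), and at most $0.54V(r)$ otherwise by (H3). In all cases $(u'-W)'(r)\le7V(r)(r-s)$. Since $u'(s)=W(s)$, two integrations finish the proof.
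\end{proof}

\begin{lemma}\label{lem:shape}
Let $s<t\le s+\pi$ and $u=K(\cdot,s)$. Suppose that $u(t)\le0$ or $u'(t)<0$. Let $u$ attain its maximum $M$ over $[s,t]$ at $m$, and put
\[
D=m-s-\frac\pi2,\qquad T=t-m,\qquad \xi=\frac{\delta^2L(s)}{2M}.
\]
\begin{enumerate}
\item[(a)] We have $\sin D^-\le\xi$, $D>-0.007$ and $T\le\frac\pi2-D<1.58$.
\item[(b)] Let $r\in[m,t]$. If $h(r)\le s$, then $u(h(r))\le0$. Moreover,
\[
u''(r)\ge-M,\qquad -u'(r)\le M(r-m),\qquad u(r)\ge M\bigl(1-\tfrac12(r-m)^2\bigr).
\]
\item[(c)] If $\max\{\delta,D\}\le\sigma\le m-s$, then $M\sin(\sigma-D)\le V(m)\psi(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $u'(s)=W(s)>0$, the point $m$ is interior and $u'(m)=0$. We have $u\le L(s)$ on $[s-\pi,s]$, and $u\le0$ on $[s-\ell,s]$ by (H2). Thus $u''\ge-U-e$ on $[s,t]$, where
\begin{equation}\label{e}
U(r)=\max_{[s,r]}u,\qquad e=L(s)\mathbf 1_{[s,s+\delta]} .
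\end{equation}
By (H1) and (H3), $L(s)\le0.36W(s)$. Then \eqref{asc1} gives $M\ge0.938W(s)$, whence $\xi<0.006$. If $D<0$, then \eqref{asc2} with $r=s$ gives $\sin(-D)\le\xi$. This proves (a). In particular $m>s+\delta$, which implies (b). Part (c) follows from \eqref{asc2} with $r=s+\sigma$ and from Lemma~\ref{lem:up}.
\end{proof}

\begin{corollary}\label{cor:strict}
We have $K(t,s)>0$ for $0<t-s\le\ell$, and {\rm(H4)} is strict.
\end{corollary}

\begin{proof}
If $u(t)\le0$, then $T\ge\sqrt2$ by (b), so $t-s>\frac\pi2-0.007+\sqrt2>\ell$.

If $u'(t)<0$, use (c) with $\sigma=D+\frac12$. With $Y=\frac{\pi+1}2<2.071$ we have $\sigma\le Y-T$. Hence
\[
-u'(t)\le MT\le V(t)\,\frac{T\psi(Y-T)}{\sin\frac12}\le V(t)\,\frac{\frac14Y^2+\frac76\cdot\frac{27}{256}Y^4}{\sin\frac12}\le\frac{3.34}{0.479}V(t)<7V(t).\qedhere
\]
\end{proof}

The next lemma is the main step. It shows that a negative value of $K$ must be preceded by a gain.

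\begin{lemma}\label{lem:loss}
For every $t$,
\begin{equation}\label{loss}
L(t)\le\min\Bigl\{0.261\,V(t),\ \int_{t-1.58}^tg_+\Bigr\}+\frac1{60}\max_{[t-\pi,\,t-\ell]}L .
\end{equation}
In particular, {\rm(H3)} is strict.
\end{lemma}

\begin{proof}
Let $K(t,s)<0$, so that $s\in[t-\pi,t-\ell]$. We use the notation of Lemma~\ref{lem:shape}. By (b), $T>\sqrt2$. Hence $D<0.157$ and $m-s<\ell$, and $u>0$ on $(s,m]$ by Corollary~\ref{cor:strict}. Let $b$ be the first zero of $u$ after $m$, and let $d=t-b$. Then $b-m\ge\sqrt2$ and $d<0.166$.

Put $\phi(r)=p(r)u(h(r))-u(r)$. Then $u''+u=-\phi$, so
\begin{equation}\label{voc}
u(r)=M\cos(r-m)-\int_m^r\sin(r-\zeta)\phi(\zeta)\,d\zeta .
\end{equation}

\emph{Step 1: the gain controls $\phi$.} We claim that
\begin{equation}\label{phi}
\phi(r)\le\frac{4M(r-m)}{3V(m)}\,g_+(r),\qquad m<r<b .
\end{equation}
If $h=h(r)\le s$, then $\phi(r)<0$ by (b). If $h>s$, then $u>0$ on $[h,r]$ and $\phi(r)\le p(r)(u(h)-u(r))$. Using $u(h)\le u(m)$, and then (b), (H1) and \eqref{red}, we obtain
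\[
u(h)-u(r)=u(h)u(r)\Bigl(\frac1{u(r)}-\frac1{u(h)}\Bigr)\le u(h)u(r)\int_{\max\{h,m\}}^r\frac{-u'}{u^2}\le\frac{M(r-m)}{\frac34V(m)}\,K(r,h).
\]
This proves \eqref{phi}.

\emph{Step 2: the deviation from the cosine.} Put
\[
\Gamma=\int_{t-1.58}^tg_+,\qquad Z=\frac{5\Gamma}{6V(m)},\qquad I=\cos T-\frac{u(t)}M .
\]
For $m\le\zeta\le r\le t$ we have $0\le(\zeta-m)\sin(r-\zeta)\le T^2/4$, and $T^2/3<5/6$. So \eqref{phi} gives
\[
\int_m^b\sin(r-\zeta)\phi(\zeta)\,d\zeta\le MZ\qquad\text{for } r=b\text{ and for } r=t .
\]
Taking $r=b$ in \eqref{voc} yields $\cos(b-m)\le Z$. Since $t\le s+\pi$, we have $d\le(\frac\pi2-(b-m))^++D^-$. Therefore $\sin d\le Z+\xi$.

On $(b,t)$, part (b) gives $\phi\le MT^2/2\le1.25M$. Hence
\[
\int_b^t\sin(t-\zeta)\phi(\zeta)\,d\zeta\le1.25M\tan\tfrac d2\,\sin d\le0.104\,M(Z+\xi).
\]
Taking $r=t$ in \eqref{voc}, we find $I\le1.104Z+0.104\xi$. By (b) and $T<1.58$ we also have $I\le\cos T+\frac12T^2-1<0.24$. Thus $I\le I_0+0.104\xi$, where
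\[
I_0=\min\{0.24,\ 1.104Z\}.
\]
The condition $t\le s+\pi$ also gives $\cos T\ge\sin D$. Consequently
\begin{equation}\label{ut}
-u(t)\le M(I_0-\sin D)+0.104\,M\xi .
\end{equation}

\emph{Step 3: eliminating $M$.} By (c), $M\sin(\frac14-D)\le V(m)\psi(\frac14)$. Note that $\psi(\frac14)<1.085\sin\frac14$ and $0\le I_0<\sin\frac14$.

If $D\ge0$, then $M\sin\frac14\le V(m)\psi(\frac14)+M\sin D$, and so $MI_0\le1.085V(m)I_0+M\sin D$. If $D<0$, then $M\le1.085V(m)$ and $-\sin D\le\xi$. In both cases \eqref{ut} gives
\[
-u(t)\le1.085\,V(m)I_0+1.104\cdot\tfrac12\delta^2L(s).
\]
Now \eqref{loss} follows from
\[
1.085\cdot0.24<0.261,\qquad 1.085\cdot1.104\cdot\tfrac56<1,\qquad 0.552\,\delta^2<\tfrac1{60}.
\]
Finally, $0.261+0.27/60<0.27$, so (H3) is strict.
\end{proof}

Losses occur only on the set $N=\{t:K(t,h(t))<0\}$. During a descent, the restoring force is absent at the times of $N$. This delays the next zero and limits the size of $N$.

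\begin{lemma}\label{lem:meas}
Every interval $J$ of length $1.58$ satisfies $|N\cap J|\le0.73$.
\end{lemma}

\begin{proof}
Let $t\in N$ and $s=h(t)$, and keep the notation of the last proof. If $r\in N\cap(m,b)$, then $h(r)\le s$ by \eqref{red}, so $u''(r)\ge0$ by Lemma~\ref{lem:shape}(b). With $\mu=|N\cap(m,b)|$,
\[
0>\frac{u(t)}M\ge1-\frac{T^2}2+\int_{N\cap(m,b)}(t-r)\,dr\ge1-\frac{T^2}2+\mu d+\frac{\mu^2}2 .
\]
Hence $(\mu+d)^2<T^2-2+d^2$, and
\[
|N\cap[t-1.58,t]|\le1.58-T+\sqrt{T^2-2+0.166^2}.
\]
The right side increases with $T\in[\sqrt2,1.58]$ and is less than $0.73$ at $T=1.58$. Now let $t\in N\cap J$ approach $\sup(N\cap J)$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $t_0\le t$ and $\Lambda=\sup\{L(r):r\le\min\{t,t_0+1.58\}\}$. Then
\[
\int_{t_0}^tg_-\le0.76\int_{t_0}^tg_++0.79\,\Lambda .
\]
\end{lemma}

\begin{proof}
We have $g_-\le L\mathbf 1_N$. By Lemma~\ref{lem:meas}, the times up to $t_0+1.58$ contribute at most $0.73\Lambda$.

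For $r\in(t_0+1.58,t]$, iterate \eqref{loss} until the argument of $L$ is first at most $t_0+1.58$. This takes at least $k(r)=\lceil(r-t_0-1.58)/\pi\rceil$ steps. With $\tilde g=g_+\mathbf 1_{[t_0,t]}$ we obtain
\begin{equation}\label{iter}
L(r)\le\sum_{j\ge0}60^{-j}\int_{r-j\pi-1.58}^{r-j\ell}\tilde g+60^{-k(r)}\Lambda .
\end{equation}
Integrate over $r\in N\cap(t_0+1.58,t]$. A given point belongs to the $j$th interval of integration only for $r$ in an interval of length $1.58+j\delta$. Using Lemma~\ref{lem:meas} for $j=0$, we see that the sum contributes at most
\[
\Bigl(0.73+\sum_{j\ge1}60^{-j}(1.58+0.172j)\Bigr)\int\tilde g\le0.76\int\tilde g .
\]
The last term of \eqref{iter} contributes at most $\pi\Lambda/59<0.06\Lambda$.
\end{proof}

\begin{theorem}\label{thm:W}
Assume \eqref{norm}. Then {\rm(H1)--(H4)} hold for all $t$, and
\begin{equation}\label{liou}
\exp\Bigl(\frac1{200}\int_0^tp(r)\sin\tau(r)\,dr\Bigr)\le W(t)\le\exp\Bigl(13\int_0^tp(r)\tau(r)\,dr\Bigr),\qquad t\ge0 .
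\end{equation}
The zeros of every nontrivial solution in $E$ are simple and more than $2.97$ apart.
\end{theorem}

\begin{proof}
Suppose that (H1)--(H4) hold up to $t^*$. For $t\le t^*$ choose $t_0\le t$ with $W(t_0)=V(t)$. By Lemma~\ref{lem:int} and (H3),
\[
W(t)\ge(1-0.79\cdot0.27)V(t)>\tfrac34V(t).
\]
So (H1) is strict, and we have already seen that (H3) and (H4) are strict. The quotient $K(t,s)/(t-s)$ extends continuously to the diagonal with value $W(t)$, and it is positive for $0\le t-s\le\ell$ by Corollary~\ref{cor:strict}. By compactness, all four conditions persist beyond $t^*$. As they are closed conditions, they hold for all $t$. The assertion on zeros follows, because a solution in $E$ that vanishes at $s$ is a multiple of $K(\cdot,s)$.

Lemma~\ref{lem:up} gives $W'\le13p\tau V$, and the upper bound in \eqref{liou} follows from Gronwall's inequality.

For the lower bound, take $t_0=-1.58$ in Lemma~\ref{lem:int}. Then $\Lambda=0$, and
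\begin{equation}\label{net}
W(t)\ge1+0.24\int_0^tg_+ .
\end{equation}
It remains to estimate the gain from below. Let $s\le t\le s+\pi$ and $u=K(\cdot,s)$. Let $t'$ be the first zero of $u$ in $(s,t]$, or $t'=t$ if there is none. By (H1) and (H4), $-u'\le10W$ on $[s,t]$. Arguing as in Step~1 of Lemma~\ref{lem:loss}, we get $\phi\le10g_++e$ on $(s,t')$, with $e$ as in \eqref{e}. Variation of constants from $s$ gives
\[
W(s)\sin(t'-s)\le u(t')+10\int_s^tg_++L(s).
\]
Here $u(t')\le K^+(t,s)$. Also $\sin(t'-s)\ge\sin(t-s)$, since $t'<t$ implies $t'-s>\ell$. Take $s=h(t)$ and use $W(t)\le W(s)+\int_s^tg_+$. The result is
\begin{equation}\label{gain}
p(t)W(t)\sin\tau(t)\le g_+(t)+11\int_{t-\pi}^tg_++\max_{[t-\pi,t]}L .
\end{equation}
By \eqref{iter} with $t_0=-1.58$, the last term is at most $\sum_{j\ge0}60^{-j}\int_{t-(j+1)\pi-1.58}^tg_+$. Its integral over $[0,t]$ is therefore at most $5\int_0^tg_+$. Integrating \eqref{gain} and using \eqref{net},
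\[
\int_0^tpW\sin\tau\le41\int_0^tg_+\le200\,(W(t)-1).
\]
Gronwall's inequality now gives the lower bound in \eqref{liou}.
\end{proof}

\begin{remark}
Replacing $p(t)$ by $0$ whenever $h(t)<0$ turns $z,y$ on $[0,\infty)$ into Azbelev's fundamental system with zero initial function. So for $\Delta\le\pi$ its Wronskian is also at least $1$, and the Sturm separation theorem holds for its solutions.
\end{remark}

\section{Bounds on semicycle length}

We now consider arbitrary initial data. Call $m\ge0$ a \emph{peak} of a solution $x$ if $x'(m)=0\ne x(m)$, the solution has a first zero $b>m$, and $v=x/x(m)$ satisfies
\begin{enumerate}
\item[(P1)] $v<1.02$ on $[m-\pi,b]$;
\item[(P2)] $v(m-\sigma)>-\frac52(\sigma-1.4)^+$ for $0\le\sigma\le\pi-1.2$.
\end{enumerate}
A \emph{gap} of $x$ is an open interval of length $3.6$, contained in $[-\pi,\infty)$, on which $x$ has no zeros. The next lemma shows that peaks reproduce themselves.

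\begin{lemma}\label{lem:peak}
Let $b$ be the first zero of $x$ after a peak or after a gap. Then $x'(b)\ne0$. If $x$ has a next zero $b'$, then $b'-b>2.96$, and every point at which $|x|$ attains its maximum over $[b,b']$ is a peak.
\end{lemma}

\begin{proof}
Suppose first that $b$ follows a peak. Translate the peak to $0$ and normalize $x(0)=1$. By (P1), $x''\ge-1.02$ on $[0,b]$. Hence
\[
-x'(t)\le1.02\,t\ \text{ on }[0,b],\qquad b>1.4,\qquad x(1.2)\ge0.2656 .
\]
Put $t_1=\pi-1.4$, $w=t_1-1.2<0.5416$ and $e(t)=\frac52(t_1-t)^+$. By (P2),
\begin{equation}\label{hist}
x(r)\ge-e(t)\qquad\text{if } t\ge1.2\text{ and } t-\pi\le r\le b .
\end{equation}
Thus $q(t)=x(t)-\frac5{12}\bigl((t_1-t)^+\bigr)^3$ is concave on $[1.2,b]$. Since $\frac5{12}w^3<0.0662$, we have $q(1.2)>0.199$, while $q(b)\le0$. Therefore
\begin{equation}\label{k}
k:=-q'(b)=-x'(b)-\int_b^\infty e\ \ge\ \frac{0.199}{b-1.2},\qquad q(r)\le k(b-r)\ \text{ on }[1.2,b].
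\end{equation}
In particular $x'(b)<0$.

Let $u=-x$ attain its maximum $M$ over $[b,b']$ at $m$. By \eqref{hist}, Lemma~\ref{lem:asc} applies on $[b,m]$ with this $e$. It gives $M\ge k$. If $b\ge t_1$, it also gives $m-b\ge\pi/2$. If $\beta=t_1-b>0$ and $m-b<\pi/2$, it gives
\[
\cos(m-b)\le\frac{5\beta^3}{12M}\le\frac{5\beta^3(w-\beta)}{12\cdot0.199}\le\frac{5}{12\cdot0.199}\cdot\frac{27w^4}{256}<0.02<\cos1.55 .
\]
So $m-b>1.55$ in all cases. Then $m-\pi>-1.4$, and $x\ge0$ on $[-1.4,b]$ by (P2). Hence $u\le M$ on $[m-\pi,b']$. This proves (P1) at $m$. It also gives $b'-m\ge\sqrt2$, and so $b'-b>2.96$.

Condition (P2) at $m$ is clear for $\sigma<m-b$. Otherwise write $r=m-\sigma=b-\eta$. Then $0\le\eta<0.392$ and $\sigma-1.4>\eta+0.15$, so it suffices to show that
\begin{equation}\label{need}
x(r)\le\tfrac52M\eta+\tfrac38M .
\end{equation}
If $r\ge t_1$, then $x(r)=q(r)\le M\eta$ by \eqref{k}.

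If $1.2\le r<t_1$, then $b-1.2<0.934$ and $M>0.21$. Hence $x(r)\le M\eta+0.0662\le M\eta+\frac38M$.

If $r<1.2$, then $r>0$, $b-1.2<0.392$ and $M>0.5$. The previous case gives $x(1.2)\le M(b-1.2)+\frac38M$, and $-x'\le1.224<\frac52M$ on $[r,1.2]$. So \eqref{need} holds in this case too.

Finally, suppose that $b$ follows a gap, say $x>0$ on $(b-3.6,b)$. Then $x$ is concave on $[b-0.45,b]$. Hence $k=-x'(b)>0$, and $x(b-\eta)\le k\eta$ for $0\le\eta\le0.45$. Lemma~\ref{lem:asc} applies to $-x$ with $e=0$ and gives $M\ge k$ and $m-b\ge\pi/2$. The conclusions follow as above.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $x(\omega)=0$, where $\omega>0$. Suppose that $x$ has no peak in $[0,\omega)$ and no gap in $[-\pi,\omega]$. Then, with an absolute constant $C$,
\[
|x(t)|\le C\|x\|\exp(-t/600),\qquad0\le t\le\omega .
\]
\end{lemma}

\begin{proof}
Put $S(t)=\max_{[t,\omega]}|x|$, and let $-\pi\le t\le\omega-10$. There is a zero $a\in(t+2\pi,t+10)$. Suppose that $S(t)<1.02S(a)$. Choose $m\in(a,\omega)$ with $|x(m)|=S(a)$, and let $v=x/x(m)$. Then $|v|<1.02$ on $[m-2\pi,\omega]$, which gives (P1). It also gives $v''\ge-1.02$ on $[m-\pi,m]$, so
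\[
v(m-\sigma)\ge1-0.51\sigma^2>-\tfrac52(\sigma-1.4)^+,\qquad0\le\sigma\le2 .
\]
Thus $m$ is a peak, a contradiction. Hence $S(t+10)\le S(t)/1.02$.

In particular, the maximum $S(-\pi)$ is attained in $[-\pi,7]$, so it is bounded by an absolute multiple of $\|x\|$. Iterating and using $\frac1{10}\ln1.02>\frac1{600}$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:split}
Assume \eqref{norm}. Every solution $x$ has at least one of the following properties.
\begin{enumerate}
\item[(S)] All sufficiently large zeros of $x$, if there are any, are simple and more than $2.96$ apart.
\item[(R)] The solution has a zero in every closed interval of length $3.6$ in $[0,\infty)$, and
\[
|x(t)|\le C\|x\|\exp(-t/600),\qquad t\ge0 .
\]
\end{enumerate}
A single peak or gap implies {\rm(S)}. Moreover, $\mathcal X=E\oplus F$, where $F$ is a closed subspace all of whose elements satisfy {\rm(R)}.
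\end{theorem}

\begin{proof}
If $x$ has a peak or a gap, then (S) follows from Lemma~\ref{lem:peak} by induction. Otherwise Lemma~\ref{lem:decay} applies with arbitrarily large $\omega$ and gives (R).

By Theorem~\ref{thm:W}, for every $x\in\mathcal X$ and $\omega>0$ there is a unique $P_\omega x\in E$ with the same value and derivative as $x$ at $\omega$. The map $P_\omega$ is a bounded projection onto $E$. The solution $x-P_\omega x$ has a double zero at $\omega$. By Lemma~\ref{lem:peak}, it has no peak and no gap before $\omega$.

We claim that $\|P_\omega\|$ stays bounded as $\omega\to\infty$. If not, there are $\omega_n\to\infty$ and $\|x_n\|\le1$ with $\|P_{\omega_n}x_n\|\to\infty$. Along a subsequence,
\[
v_n=\frac{P_{\omega_n}x_n-x_n}{\|P_{\omega_n}x_n\|}\longrightarrow v\in E,\qquad\|v\|=1 .
\]
The convergence holds in $C^1$ on compact subsets of $[0,\infty)$. The limit $v$ has a zero in every closed interval of length $3.6$ in $[0,\infty)$.

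As a solution on $\mathbb R$, the function $v$ is affine on $(-\infty,0]$, so its first zero follows a gap. Apply Lemma~\ref{lem:peak} with the initial time moved to the left. It shows that the zeros of $v$ are simple, and that every maximum point of $|v|$ on a semicycle is a peak.

Fix a semicycle of $v$ in $(\pi,\infty)$. For large $n$, the solution $v_n$ has a nearby semicycle, with a maximum point $m_n$ of $|v_n|$. A subsequence of the $m_n$ converges to a peak of $v$. Conditions (P1) and (P2) are strict inequalities on compact intervals, so $m_n$ is a peak of $v_n$ for some large $n$. This contradiction proves the claim.

Since $\mathcal X$ is separable and $\dim E=2$, there is a sequence $\omega_n\to\infty$ along which $P_{\omega_n}$ converges pointwise to a bounded projection $P$ onto $E$. Let $F=\ker P$. Every $x\in F$ is the limit of $x-P_{\omega_n}x$. These solutions have no gap before $\omega_n$ and satisfy the estimate of Lemma~\ref{lem:decay} there. Hence $x$ satisfies (R).
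\end{proof}

For small delays, reductions of this kind belong to the theory of special solutions of Ryabov and Driver \cite{Dr}. For a constant delay, the sign of the feedback leads to the structure theory of \cite{MS,MN}. Neither hypothesis is available here.

\section{Classification of solutions}

\begin{theorem}\label{thm:unstable}
Assume \eqref{norm}. The solutions that tend to zero form a closed subspace of $\mathcal X$ of codimension one or two. In particular, \eqref{eq} is not asymptotically stable. If
\[
\int_0^\infty p(t)\sin\tau(t)\,dt=\infty,
\]
then the bounded solutions also form a closed subspace of codimension one or two. Every solution that does not tend to zero satisfies {\rm(S)}.
\end{theorem}

\begin{proof}
If $z$ and $y$ both tend to zero, then $W\to0$ by \eqref{der}, contrary to \eqref{liou}. If both are bounded, then $W$ is bounded, and the integral converges by \eqref{liou}. The rest follows from Theorem~\ref{thm:split}.
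\end{proof}

\begin{theorem}\label{thm:crit}
Let $\Delta<\pi$. All solutions of \eqref{eq} are bounded if and only if
\begin{equation}\label{crit}
\int_0^\infty p(t)\tau(t)\,dt<\infty
\end{equation}
and all solutions of the ordinary equation $x''+p(t)x=0$ are bounded.
\end{theorem}

\begin{proof}
After rescaling, \eqref{norm} holds and $\tau_m<\pi$. Write \eqref{eq} as
\begin{equation}\label{pert}
x''+px=R_x,\qquad\text{where}\quad|R_x(t)|\le p(t)\tau(t)\max_{[t-\pi,t]}|x'|\quad\text{for } t\ge\pi .
\end{equation}

Suppose that \eqref{crit} holds and that the solutions of the ordinary equation are bounded. Its fundamental matrix is then bounded by \eqref{der} and has constant determinant, so the inverse matrix is bounded too. Variation of constants in \eqref{pert} and Gronwall's inequality show that every solution of \eqref{eq} is bounded.

Conversely, suppose that all solutions of \eqref{eq} are bounded. Then $\int_0^\infty p\sin\tau<\infty$ by Theorem~\ref{thm:unstable}. Since $\tau_m<\pi$, this implies \eqref{crit}. Put
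\[
X=\begin{pmatrix}z&y\\z'&y'\end{pmatrix},\qquad A=\begin{pmatrix}0&1\\-p&0\end{pmatrix}.
\]
The matrix $X$ is bounded, and so is $X^{-1}$, because $\det X=W\ge1$. By \eqref{pert} and \eqref{crit}, the matrix $B=X'-AX$ is integrable on $[0,\infty)$. If $\zeta'=A\zeta$, then
\[
(X^{-1}\zeta)'=-(X^{-1}B)\,X^{-1}\zeta .
\]
The coefficient is integrable, so $X^{-1}\zeta$ is bounded, and hence so is $\zeta$.
\end{proof}

If $p$ has bounded variation on $[0,\infty)$ and a positive lower bound, it is classical that the solutions of $x''+px=0$ are bounded. We thus obtain Domoshnitsky's criterion with no monotonicity of $p$ or of $t-\tau(t)$.

\begin{corollary}\label{cor:dom}
Let $\Delta<\pi$, and let $p$ have bounded variation and a positive lower bound on $[0,\infty)$. Then all solutions of \eqref{eq} are bounded if and only if $\int_0^\infty\tau<\infty$.
\end{corollary}

Since \eqref{liou} holds for every measurable coefficient, it also applies to the nonlinear equation
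\begin{equation}\label{nl}
x''(t)+f\bigl(t,x(t-\tau(t))\bigr)=0 .
\end{equation}
Here $f(t,x)$ is measurable in $t$ and continuously differentiable in $x$, and $f(\cdot,0)$ is bounded.

\begin{theorem}\label{thm:nonlin}
Assume that $0\le\tau\le\pi$ and $0\le p_0(t)\le\partial_xf(t,x)\le1$, where $p_0$ is measurable and $\int_0^\infty p_0\sin\tau=\infty$. Let $x_0$ be a solution of \eqref{nl}. For $c\in\mathbb R^2$, let $x_c$ be the solution with
\[
x_c(t)=x_0(t)+c_1+c_2t\ \text{ on }[-\pi,0],\qquad x_c'(0)=x_0'(0)+c_2 .
\]
Then $x_c$ and $x_c-x_0$ are unbounded for almost every $c$. In particular, no solution of \eqref{nl} is Lyapunov stable.
\end{theorem}

\begin{proof}
Let $\Phi_t(c)=(x_c(t),x_c'(t))$. For $c\ne\tilde c$, the difference $x_c-x_{\tilde c}$ solves an equation \eqref{eq} satisfying \eqref{norm}, and it is a nontrivial element of the corresponding space $E$. By Theorem~\ref{thm:W}, the map $\Phi_t$ is injective.

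This map is continuously differentiable, and its Jacobian is the Wronskian of the variational equation. By \eqref{liou}, the Jacobian is everywhere at least
\[
J(t)=\exp\Bigl(\frac1{200}\int_0^tp_0\sin\tau\Bigr).
\]
So the preimage under $\Phi_t$ of any disc of radius $R$ has measure at most $\pi R^2/J(t)$, which tends to zero. Consequently, for almost every $c$, both $\Phi_t(c)$ and $\Phi_t(c)-\Phi_t(0)$ are unbounded in $t$. If $x_c$ or $x_c-x_0$ were bounded, its second derivative, and then its first derivative, would be bounded too.
\end{proof}

\section{Discussion and open problems}

The constant $\pi$ is sharp in Theorems~\ref{thm:W}, \ref{thm:unstable} and~\ref{thm:crit}, even for $p\equiv1$. The examples use the act-and-wait idea \cite{In,DMS}, in which a long enough interval without delayed feedback makes the dynamics two-dimensional.

Fix $\Delta>0$ and a small $\varepsilon>0$, and let $p\equiv1$. A \emph{block} is an interval of length $\theta\ge\Delta$ on which $\tau=0$, followed by an interval of length $\varepsilon$ on which $\tau=\Delta$. Over a block, the vector $(x,x')$ of any solution is multiplied by $S_\varepsilon R_\theta$, where
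\[
R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad S_\varepsilon=\mathrm{Id}+\varepsilon\begin{pmatrix}0&1\\-\cos\Delta&\sin\Delta\end{pmatrix}+O(\varepsilon^2).
\]
The trace of $S_\varepsilon R_\theta$ is a linear combination of $\cos\theta$ and $\sin\theta$. Choose $\theta\in[\Delta,\Delta+\pi]$ so that it vanishes. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
(S_\varepsilon R_\theta)^2=-(\det S_\varepsilon)\,\mathrm{Id},\qquad\det S_\varepsilon=1+\varepsilon\sin\Delta+O(\varepsilon^2).
\end{equation}

\begin{example}\label{ex:stable}
Let $\pi<\Delta<2\pi$, and choose $\varepsilon$ so small that $0<\det S_\varepsilon<1$. Repeat the block periodically. By \eqref{CH}, the equation $x''(t)+x(t-\tau(t))=0$ is exponentially stable. Together with Theorem~\ref{thm:unstable}, this shows that a delay bounded by $\Delta_0$ can stabilize some equation \eqref{eq} with $0\le p\le1$ if and only if $\Delta_0>\pi$.
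\end{example}

\begin{example}\label{ex:pi}
Let $\Delta=\pi$. For $n=1,2,\dots$ in turn, use the block with $\varepsilon=1/n$ twice. Then $\int_0^\infty\tau=\infty$. On the other hand $\det S_{1/n}=1+O(n^{-2})$, so all solutions are bounded by \eqref{CH}. Thus Theorem~\ref{thm:crit} and Corollary~\ref{cor:dom} fail for $\Delta=\pi$. The criterion $\int^\infty\tau<\infty$ is sometimes quoted with no hypothesis on the delay, and this example shows that one is needed.
\end{example}

We have not optimized the constants other than $\pi$. The number $2.96$ in Theorem~\ref{thm:split} is nevertheless within one percent of the best possible, as the following example shows. It uses the extremal semicycle behind Myshkis's bound.

\begin{example}
Let $p\equiv1$. Starting from a simple zero, take $\tau=0$ until the next extremum $m$. Then take $h(t)=m$ until the next zero, which is $m+\sqrt2$, and repeat. All semicycles have length $\pi/2+\sqrt2<2.986$. The amplitude is multiplied by $\sqrt2$ from each semicycle to the next, so the solution is unbounded.
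\end{example}

We have treated only $p\ge0$. For recent oscillation results in the case $p\le0$, see \cite{St}. Two questions for $p\ge0$ remain open.

\begin{problem}
Our construction of $F$ uses a subsequence, and we have not shown that $F$ is canonical. Does $F$ consist exactly of the solutions that have neither a peak nor a gap?
\end{problem}

\begin{problem}
For $\Delta>\pi$, find the best exponential decay rate attainable with $0\le p\le1$ and $0\le\tau\le\Delta$. Find also the infimum of the values of $\Delta$ for which the Wronskian can vanish.
\end{problem}

\end{document}
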